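\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=.85in]{geometry}
\usepackage{hyperref}

\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\ls}{\lesssim}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\diverge}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator*{\essinf}{ess\,inf}
\DeclareMathOperator*{\esssup}{ess\,sup}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{remark}[lem]{Remark}
\numberwithin{equation}{section}

\title[Exact decay with arbitrary boundary operators]{Exact decay rates for the linearized free surface Navier-Stokes equations with arbitrary positive boundary operators}
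\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the linearized motion of a layer of viscous incompressible fluid whose free surface is restored by a Fourier multiplier. For symbols bounded below and of at most cubic growth, Tice and Zbarsky estimated the decay of each Fourier mode up to an unspecified constant in the exponent. We allow every positive symbol and determine the worst-case energy of each mode at every time, up to a factor that is independent of the symbol, the frequency, the depth, and the dimension. The exponent is exactly the spectral gap. A polynomial correction is needed at precisely one value of the symbol, that of critical damping, and the rate saturates for operators of order greater than three. As applications, we characterize the symbols that give exponential decay of the total energy, and we compute the sharp constants in the slower decay laws.
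\end{abstract}

\maketitle

\section{Introduction}

\subsection{Free boundary Navier-Stokes equations}

Let $N\ge2$, and let the cross section $\Sigma$ be $\R^{N-1}$ or $\T^{N-1}$. A fluid of unit density and viscosity rests on the rigid plane $\{y=0\}$ and fills the region
\[
\Omega(t)=\{(x,y)\in\Sigma\times\R : 0<y<\ell+h(x,t)\},
\]
where $\ell>0$ is the mean depth. Its velocity $u$, its pressure $p$ (measured from the hydrostatic one), and the surface elevation $h$ satisfy
\begin{equation}\label{ns}
\begin{cases}
\partial_t u+u\cdot\nabla u+\nabla p=\Delta u,\quad \diverge u=0 &\text{in }\Omega(t)\\
\partial_t h=u_N-\sum_{j<N}u_j\partial_j h &\text{on }\{y=\ell+h\}\\
(pI-\mathbb Du)n=(gh-\sigma\mathcal H(h))n &\text{on }\{y=\ell+h\}\\
u=0&\text{on }\{y=0\}.
\end{cases}
\end{equation}
Here $\mathbb Du=\nabla u+\nabla u^T$, $n$ is the outer unit normal, $\mathcal H(h)=\diverge(\nabla h/\sqrt{1+\abs{\nabla h}^2})$, and $g>0$ and $\sigma\ge0$ measure gravity and surface tension.

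\subsection{Equilibria, stability, and linearization}

The rest state $u=0$, $h=0$ is asymptotically stable, at a rate that depends on $\Sigma$ and on the surface forces. Beale proved local existence for \eqref{ns} in \cite{Beale81}, and global existence for small data with $\sigma>0$ in \cite{Beale84}. For $\sigma>0$, Beale-Nishida \cite{BN} obtained algebraic decay on $\R^2$ (see also Hataya \cite{Hataya}), and Nishida-Teramoto-Yoshihara \cite{NTY} obtained exponential decay on $\T^2$. For $\sigma=0$, Guo-Tice proved algebraic decay on $\R^2$ in \cite{GT2} and almost exponential decay on $\T^2$ in \cite{GT1}. Remond-Tiedrez and Tice \cite{RT} added bending forces and proved exponential decay on $\T^2$.

After linearization at rest, the surface forces act through a Fourier multiplier. It has order zero for gravity, order two for surface tension, and order four for bending.

\subsection{General boundary operators}

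Tice and Zbarsky \cite{TZ} proposed to treat the symbol of this multiplier as a parameter. Let $\hat\Sigma$ be $\R^{N-1}$ or $\Z^{N-1}$, according to the choice of $\Sigma$. Given a measurable $\mu:\hat\Sigma\to(0,\infty)$, define $M$ by $\widehat{Mh}=\mu\hat h$ and consider
\begin{equation}\label{lin}
\begin{cases}
\partial_t u+\nabla p=\Delta u,\quad\diverge u=0&\text{in }\Omega=\Sigma\times(0,\ell)\\
\partial_t h=u_N,\quad (pI-\mathbb Du)e_N=(Mh)e_N&\text{on }\{y=\ell\}\\
u=0&\text{on }\{y=0\}.
\end{cases}
\end{equation}
On the torus we require $h$ to have mean zero. The energy of the frequency $\xi$ and the total energy are
\begin{equation}\label{energy}
\E_\xi=\frac12\int_0^\ell\abs{\hat u(\xi,y)}^2dy+\frac{\mu(\xi)}2\vert\hat h(\xi)\vert^2\quad\text{and}\quad \E=\int_{\hat\Sigma}\E_\xi\,d\xi .
\end{equation}
The main theorem of \cite{TZ}, Theorem 3.1 there, assumes that $\theta\le\mu(\xi)\le\theta^{-1}(1+\abs\xi)^3$ for some $\theta>0$. It provides constants $C,c>0$ such that
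\begin{equation}\label{TZ}
\E_\xi(t)\le C\,\E_\xi(0)\exp\left(-c\frac{\abs\xi^2\mu(\xi)}{(1+\abs\xi)^3}t\right)\quad\text{for }\xi\ne0.
\end{equation}
Under further hypotheses on $\mu$, the exponent is shown there to have the right order for very large and very small $\xi$. This leaves open what happens for other symbols, including those of bending type, and what the true exponent and prefactor are. We are not aware of later work that answers these questions.

The normal modes of \eqref{lin} have a long history. Lamb \cite[\S\S348--349]{Lamb} treated infinite depth, and Hunt \cite{Hunt} studied the dispersion relation in finite depth. Martel-Knobloch \cite{MK} observed that at small viscosity the nonoscillatory viscous modes outlast the surface waves. Ghahraman-Bene \cite{GB} followed the branches of the dispersion relation and reported that only one pair of them can oscillate. On the rigorous side, Krein \cite{Krein} began the spectral theory of a viscous fluid in an open vessel, and Azizov-Hardt-Kopachevsky-Mennicken \cite{AHKM} exploited the self-adjointness of that problem in an indefinite metric. The generator is not normal, however, so its eigenvalues alone do not give energy bounds that are uniform in $\xi$ and $\mu$. For families of matrices, the loss of uniformity near a defective eigenvalue was studied by Arnold-Jin-W\"ohrer \cite{AJW}.

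\subsection{Main results and discussion}

We assume only that $\mu>0$. The symbols $\ls$, $\asymp$ and $O(\cdot)$ involve \emph{absolute} constants, independent of $N,\ell,\xi,\mu$ and $t$, except in Sections \ref{sec_per} and \ref{sec_nonper}. For $\xi\neq0$ put $k=2\pi\abs\xi$ and
\begin{equation}\label{LZ}
\Lambda=k^2+\frac{\pi^2}{4\ell^2},\qquad Z=\frac{2k(\cosh^2k\ell+k^2\ell^2)}{\cosh k\ell\,\sinh k\ell-k\ell}\asymp\frac{(1+k\ell)^3}{k^2\ell^3}.
\end{equation}
Our object of study is the worst-case energy ratio
\[
G_\xi(t)=\sup\frac{\E_\xi(t)}{\E_\xi(0)},
\]
where the supremum is over all nonzero solutions at the frequency $\xi$. Let $\gamma=\gamma(\xi)$ be the spectral gap: the least value of $\re\rho$ for which there is such a solution proportional to $e^{-\rho t}$.

In Theorem \ref{thm_split} we show that there is a critical value $\mu_*=\mu_*(k,\ell)\asymp Z\Lambda$ and a distinguished pair of exponents $\rho_\pm$, which are real for $\mu\le\mu_*$ and nonreal for $\mu>\mu_*$. All other exponents are real. Our main result, Theorem \ref{thm_main}, states that for all $t\ge0$
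\begin{equation}\label{intro_main}
G_\xi(t)\asymp e^{-2\gamma t}+\gamma^2\abs{\frac{e^{-\rho_-t}-e^{-\rho_+t}}{\rho_+-\rho_-}}^2 .
\end{equation}
In particular, with an absolute constant $C$,
\begin{equation}\label{intro_bound}
e^{-2\gamma t}\le G_\xi(t)\le C(1+\gamma t)^2e^{-2\gamma t}.
\end{equation}
The theorem also identifies the best prefactor for pure exponential decay at the exact rate:
\begin{equation}\label{intro_pref}
\sup_{t\ge0}e^{2\gamma t}G_\xi(t)\asymp1+\frac{\mu_*}{\abs{\mu-\mu_*}} .
\end{equation}
Thus the polynomial factor in \eqref{intro_bound} is needed if and only if $\mu=\mu_*$, and in that case it is attained. A viscosity $\nu$ can be scaled out by replacing $(\mu,t)$ with $(\mu/\nu^2,\nu t)$, so these estimates are uniform in the viscosity as well.

In Theorem \ref{thm_rate} we prove that
\begin{equation}\label{intro_rate}
\gamma\asymp\min\left\{\frac\mu Z,\Lambda\right\}\asymp\min\left\{\frac{k^2\ell^3\mu}{(1+k\ell)^3},\,k^2+\frac1{\ell^2}\right\},
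\end{equation}
and we find the leading constant at both extremes. The results are collected in the following table.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{|c|c|c|}
\hline
\text{Regime}&\text{Spectral gap}&M=g+\sigma(-\Delta)^r,\ \sigma>0,\ \abs\xi\to\infty\\ \hline
\mu\ll\mu_*&\gamma=(1+O(\mu/\mu_*))\,\mu/Z&0\le r<3/2:\quad \gamma\sim\mu(\xi)/(4\pi\abs\xi)\\ \hline
\mu\asymp\mu_*&\gamma\asymp\Lambda&r=3/2:\quad \gamma\text{ of order }\abs\xi^2\\ \hline
\mu\gg\mu_*&\gamma=\Lambda\ (N\ge3),\quad\gamma=\Lambda+O(\ell^{-2})\ (N=2)&r>3/2:\quad\gamma\sim4\pi^2\abs\xi^2\\ \hline
\end{array}
\]
Estimates \eqref{intro_bound} and \eqref{intro_rate} contain \eqref{TZ}. They also show that \eqref{TZ} holds, for some $C$ and $c$, if and only if $\abs\xi^2\mu(\xi)/(1+\abs\xi)^5$ is essentially bounded. So \eqref{TZ} is false for operators of order greater than three, and order three is where critical damping takes place.

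For the total energy, Theorems \ref{thm_per_exp} and \ref{thm_nonper_exp} give necessary and sufficient conditions on $\mu$ for exponential decay, with the exact rate. Theorem \ref{thm_per_slow} turns the algebraic and subexponential upper bounds of \cite[Section 4]{TZ} into asymptotic formulas. Theorem \ref{thm_nonper_L1} does the same for integrable data on $\R^{N-1}$. All of our results concern the linear problem.

The proof uses the indefinite metric ``kinetic energy minus potential energy,'' as in \cite{AHKM}. At a fixed frequency it has one negative direction, so it falls under the theory of Pontryagin \cite{Pontryagin}. Our task is to make that theory uniform in the parameters. The key step is Lemma \ref{lem_key}, which keeps the pair $\rho_\pm$ quantitatively away from the rest of the spectrum. The evolution then splits, with uniformly bounded projections, into a damped harmonic oscillator and a self-adjoint diffusion.

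\section{Preliminaries}

\subsection{Fourier transform}

We write $\hat f(\xi)=\int_\Sigma f(x)e^{-2\pi i\xi\cdot x}dx$ for the horizontal Fourier transform, and a prime for $\partial_y$. Integrals over $\Z^{N-1}$ are sums. Fix $\xi\ne0$ and abbreviate $\mu=\mu(\xi)$. For a solenoidal field $u$ set $v=\hat u_N(\xi,\cdot)$. Then
\begin{equation}\label{decomp}
\hat u(\xi,\cdot)=\left(\frac{iv'}{k}\frac{\xi}{\abs\xi}+w,\;v\right)\quad\text{with }w\cdot\xi=0,
\end{equation}
where $w=0$ if $N=2$. A direct computation gives
\[
\abs{\hat u}^2=\abs v^2+k^{-2}\abs{v'}^2+\abs w^2,\qquad
\tfrac12\vert\widehat{\mathbb Du}\vert^2=4\abs{v'}^2+k^{-2}\abs{v''+k^2v}^2+\abs{w'}^2+k^2\abs w^2 .
\]

\subsection{Function spaces and weak forms}

Define
\[
H=\{v\in H^1((0,\ell);\C): v(0)=0\},\qquad V=\{v\in H^2((0,\ell);\C):v(0)=v'(0)=0\}.
\]
Equip $H$ with the inner product, and $V$ with the form,
\[
(v,\chi)=\int_0^\ell v\bar\chi+k^{-2}v'\bar\chi',\qquad
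\D(v,\chi)=\int_0^\ell4v'\bar\chi'+k^{-2}(v''+k^2v)(\bar\chi''+k^2\bar\chi).
\]
We write $\norm v^2=(v,v)$ and $\D(v)=\D(v,v)$. The subspaces of $H$ and $V$ on which $v(\ell)=0$ are denoted by $H_0$ and $V_0$. Put
\[
\phi(y)=\frac{\sinh ky}{\sinh k\ell},\qquad m=\norm\phi^2=\frac{\coth k\ell}{k},\qquad b=\frac\phi m .
\]
Integration by parts shows that $(v,b)=v(\ell)$ for $v\in H$. In particular $\phi\perp H_0$.

Let $(u,h)$ be a weak solution of \eqref{lin} in the sense of \cite{TZ}, and set $\eta=\hat h(\xi)$. Use test fields of the form \eqref{decomp}, with a cutoff in $\xi$ and with profiles taken from a countable dense set. This shows that for almost every $\xi$
\begin{equation}\label{mode}
\frac d{dt}(v,\chi)+\D(v,\chi)+\mu\eta\overline{\chi(\ell)}=0\quad\text{for all }\chi\in V,\qquad\frac{d\eta}{dt}=v(\ell),
\end{equation}
and, in the weak sense,
\begin{equation}\label{shear}
\partial_tw=w''-k^2w,\qquad w(0)=w'(\ell)=0 .
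\end{equation}
Weak solutions of both problems are unique, by the energy identity. For a general symbol we take \eqref{mode}, \eqref{shear} and $\E(0)<\infty$ as the definition of a solution. The least eigenvalue in \eqref{shear} is $\Lambda$. On the torus, the zero mode has $\hat h=\hat u_N=0$, and its horizontal velocity solves \eqref{shear} with $k=0$. Hence $G_0(t)=e^{-2\gamma(0)t}$ with $\gamma(0)=\pi^2/(4\ell^2)$.

Lemma \ref{lem_korn} below shows that $\D$ is coercive on $V$, which is dense and compactly embedded in $H$. Let $A$ be the associated positive self-adjoint operator on $H$, and let $\lambda$ be its least eigenvalue. On $X=H\times\C$ define, for $U=(v,\eta)$ and $\tilde U=(\tilde v,\tilde\eta)$,
\[
\norm U^2=\norm v^2+\mu\abs\eta^2,\qquad [U,\tilde U]=(v,\tilde v)-\mu\eta\overline{\tilde\eta},\qquad LU=(Av+\mu\eta b,\,-(v,b)).
\]
Then \eqref{mode} reads $\partial_tU+LU=0$, and $2\E_\xi=\norm U^2+\norm w_{L^2}^2$. The operator $L$ is a bounded skew-adjoint perturbation of $A\oplus0$. It therefore has compact resolvent, and $S(t)=e^{-tL}$ is a contraction semigroup. Replacing $\eta$ by $-\eta$ turns $L$ into its adjoint, so $L$ and $S(t)$ are symmetric with respect to $[\cdot,\cdot]$. Finally,
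\begin{equation}\label{GS}
G_\xi(t)=\norm{S(t)}^2\ \text{ if }N=2,\qquad G_\xi(t)=\max\{\norm{S(t)}^2,e^{-2\Lambda t}\}\ \text{ if }N\ge3 .
\end{equation}

We allow complex-valued solutions. If $\mu$ is even, then the real and imaginary parts of a solution are solutions whose energies add. In that case the results of Sections \ref{sec_per} and \ref{sec_nonper} are unchanged if one admits only real solutions.

\subsection{Some useful estimates}

We begin with a Korn inequality with an explicit constant.

\begin{lem}\label{lem_korn}
For $v\in V$ let $\zeta=v''-k^2v$, $B=2k^2\re(v'(\ell)\overline{v(\ell)})$, and $I=\int_0^\ell\abs{v''}^2+2k^2\abs{v'}^2+k^4\abs v^2$. Then
\begin{equation}\label{IB}
k^2\D(v)=I+B=\norm\zeta_{L^2}^2+2B\quad\text{and}\quad B\ge-I/3 .
\end{equation}
Consequently $k^2\D(v)\ge\frac23I$, $\norm\zeta_{L^2}^2\le2k^2\D(v)$, and $\lambda\ge\frac23\Lambda$.
\end{lem}
\begin{proof}
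The identities follow by expanding the squares and integrating $v''\bar v$ by parts. Next, $\int_0^\ell\zeta e^{k(y-\ell)}dy=v'(\ell)-kv(\ell)$, so the Cauchy-Schwarz inequality gives
\[
I-B=\norm\zeta_{L^2}^2\ge2k\abs{v'(\ell)-kv(\ell)}^2\ge-4B.
\]
This proves $B\ge-I/3$ and the first two consequences. The Poincar\'e inequality for functions vanishing at $0$ has constant $\pi^2/(4\ell^2)$. Applying it to $v$ and $v'$ gives $I\ge\Lambda k^2\norm v^2$, which yields the third.
\end{proof}

The restriction of $\D$ to $V_0$ describes the fluid under a flat lid with no tangential stress. Let $\{f_j\}_{j\ge1}\subset V_0$ be an orthonormal basis of $H_0$ made of real eigenfunctions of this form, with eigenvalues $\nu_1\le\nu_2\le\cdots$. The next lemma says that removing the lid lowers the first eigenvalue by a definite fraction.

\begin{lem}\label{lem_gap}
We have $\lambda\le\frac{39}{40}\nu_1$ and $\Lambda\le\nu_1\le\nu_2\le\Lambda+6\pi^2/\ell^2\le25\Lambda$.
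\end{lem}
\begin{proof}
By scaling we may take $\ell=1$. For $v\in V_0$ we have $k^2\D(v)=\norm\zeta_{L^2}^2$, and expanding $v$ in a sine series gives $\nu_1\ge k^2+\pi^2>\Lambda$. For each integer $j\ge1$ the equation $n\cot n=k\coth k$ has a root $n\in(j\pi,j\pi+\pi/2)$. The function
\[
\frac{\sinh k(1-y)}{\sinh k}-\frac{\sin n(1-y)}{\sin n}
\]
is then an eigenfunction in $V_0$ with eigenvalue $k^2+n^2$. Hence $\nu_2\le k^2+25\pi^2/4=\Lambda+6\pi^2$.

By \eqref{IB}, every nonzero real $v\in V$ satisfies
\[
\lambda-k^2\le\frac{\int(v'')^2+k^2\left(\int(v')^2+2v(1)v'(1)\right)}{\int(v')^2+k^2\int v^2}.
\]
The choices $v=5y^2-3y^3$ and $v=5y^2-4y^3$ give, respectively,
\[
\lambda-k^2\le\frac{28+\frac{128}{15}k^2}{\frac{68}{15}+\frac97k^2}\le7\qquad\text{and}\qquad\lambda-k^2\le\frac{52-\frac{28}{15}k^2}{\frac{32}{15}+\frac{13}{21}k^2}.
\]
If $k\le8$, the first bound yields $\lambda/\nu_1\le71/(64+\pi^2)<39/40$. At $k=8$ the second quotient equals $-1771/1096<-8/5$, so that $\lambda\le\frac{39}{40}k^2$. For $k>8$, rescale this test function to the top layer of depth $8/k$ and extend it by zero. This again gives $\lambda\le\frac{39}{40}k^2\le\frac{39}{40}\nu_1$.
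\end{proof}

Let $\psi$ minimize $\D$ among $v\in V$ with $v(\ell)=1$. It is real and $\D$-orthogonal to $V_0$. Since $\psi-\phi\in H_0$, we have $\psi=\phi+\sum_j\psi_jf_j$ with $\psi_j=(\psi,f_j)\in\R$.

\begin{lem}\label{lem_Z}
We have $\D(\psi)=Z$, $m\lambda\le Z\le2m\Lambda$, and $\sum_j\psi_j^2\le2m$. In particular $\lambda\le2\Lambda$.
\end{lem}
\begin{proof}
The minimizer solves $(\partial_y^2-k^2)^2\psi=0$ with $\psi''(\ell)+k^2\psi(\ell)=0$, and $\D(\psi)=-k^{-2}(\psi'''-3k^2\psi')(\ell)$. Let $\kappa=k\ell$, $c=\cosh\kappa$ and $s=\sinh\kappa$. Then $\psi(y)=\Psi(ky)/\Psi(\kappa)$, where
\[
\Psi(z)=(c+\kappa s)(z\cosh z-\sinh z)-\kappa c\,z\sinh z .
\]
One finds $\Psi(\kappa)=\kappa-cs$ and $(\Psi'''-3\Psi')(\kappa)=2(c^2+\kappa^2)$, so $\D(\psi)=Z$. Moreover, by Lemma \ref{lem_series},
\[
\frac Z{2m}=k^2+\frac1{\ell^2}\,\frac{\kappa^4s+\kappa^3c}{c^2s-\kappa c}\le k^2+\frac{12}{5\ell^2}<\Lambda .
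\]
The remaining claims follow from $m+\sum_j\psi_j^2=\norm\psi^2\le Z/\lambda\le3m$.
\end{proof}

\section{Decay analysis at a fixed frequency}

Throughout this section $\xi\neq0$ and $\mu>0$ are fixed and arbitrary.

\subsection{Normal modes}

If $U=(v,\eta)$ is an eigenvector of $L$ with eigenvalue $\rho$, then
\begin{equation}\label{eig}
(A-\rho)v=-\mu\eta b,\qquad v(\ell)=-\rho\eta,\qquad \re\rho\,\norm U^2=\D(v).
\end{equation}
The first equation forces $v\ne0$, so $\re\rho>0$. If $\eta=0$, then $v\in V_0$ and $\rho$ is one of the $\nu_j$. If $\rho\notin\R$, then $[U,U]=0$, because $[LU,U]$ is real.

A function $v\in V$ with $v(\ell)=1$ can be written as $v=\psi+\sum_jc_jf_j$, and then
\begin{equation}\label{coords}
\D(v)=Z+\sum_j\nu_j\abs{c_j}^2,\qquad\norm v^2=m+\sum_j\abs{c_j+\psi_j}^2 .
\end{equation}
It satisfies $\D(v,\chi)=\rho(v,\chi)$ for all $\chi\in V_0$ if and only if
\begin{equation}\label{cj}
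(\nu_j-\rho)c_j=\rho\psi_j\quad\text{for all }j.
\end{equation}
For $\rho\notin\{\nu_j\}$ this determines a function $v_\rho\in V$. Testing with $\psi$ gives
\[
(A-\rho)v_\rho=Y(\rho)b,\qquad\text{where }\ Y(\rho)=Z-\rho\Big(m+\sum_j\frac{\nu_j\psi_j^2}{\nu_j-\rho}\Big).
\]
Set $R(\rho)=\rho Y(\rho)$. By \eqref{eig}, the eigenvalues of $L$ outside $\{\nu_j\}$ are exactly the roots of
\begin{equation}\label{disp}
R(\rho)=\mu,
\end{equation}
and each of their eigenspaces is spanned by $U=(-\rho v_\rho,1)$. For real $\rho$ we have $\norm{v_\rho}^2=-\frac{dY}{d\rho}$, so this eigenvector satisfies
\begin{equation}\label{sign}
[U,U]=-\rho\,\frac{dR}{d\rho}(\rho).
\end{equation}
For $\rho\in\C\setminus[\lambda,\infty)$ we also have
\begin{equation}\label{F}
F(\rho):=((A-\rho)^{-1}b,b)=1/Y(\rho).
\end{equation}

Since $\lambda<\nu_1$, a ground state of $A$ does not vanish at $y=\ell$. It is therefore a multiple of $v_\lambda$, and $Y(\lambda)=0$. On $[0,\nu_1)$ the function $Z-Y$ is a nonconstant power series with nonnegative coefficients. Thus $Y$ is concave and strictly decreasing there, and $R$ is strictly concave. It follows that $R<0$ on $(\lambda,\nu_1)$ and that
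\begin{equation}\label{Rbounds}
Z\rho(1-\rho/\lambda)\le R(\rho)\le Z\rho\quad\text{for }0\le\rho\le\lambda .
\end{equation}
We define the \emph{critical value} $\mu_*$ to be the maximum of $R$ on $[0,\lambda]$, and we let $\rho_*$ be the maximizer. By \eqref{Rbounds} and the bounds $\frac23\Lambda\le\lambda\le2\Lambda$,
\begin{equation}\label{mustar}
\tfrac16Z\Lambda\le\tfrac14Z\lambda\le\mu_*\le2Z\Lambda\qquad\text{and}\qquad\rho_*\ge\mu_*/Z\ge\lambda/4 .
\end{equation}

\begin{remark}
Solving the differential equation for $v_\rho$ shows that \eqref{disp} is the classical dispersion relation (see \cite{Hunt,GB}). With $q^2=k^2-\rho$,
\[
R(\rho)=\frac{4k^2q(k^2+q^2)+k(k^4+6k^2q^2+q^4)\sinh k\ell\sinh q\ell-q(5k^4+2k^2q^2+q^4)\cosh k\ell\cosh q\ell}{k(q\sinh k\ell\cosh q\ell-k\cosh k\ell\sinh q\ell)}.
\]
This formula can be used to compute $\mu_*$ and $\gamma$, but the proofs do not rely on it.
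\end{remark}

We now come to the key lemma. It locates the nearly real modes whose potential energy is at least as large as their kinetic energy.

\begin{lem}\label{lem_key}
Let $U$ be an eigenvector of $L$ with $[U,U]\le0$ and eigenvalue $\rho=a+i\omega$. If $\abs\omega\le a/10$, then $a\le\min\{\frac9{10}\lambda,\Lambda\}$.
\end{lem}
\begin{proof}
Write $U=(v,\eta)$. Since $\eta\ne0$, we may normalize so that $v(\ell)=1$. The hypothesis $[U,U]\le0$ means that $\norm U^2\ge2\norm v^2$, so \eqref{eig} gives $2a\norm v^2-\D(v)\le0$. Insert \eqref{coords} and \eqref{cj} into this inequality. An index with $\nu_j=\rho$ has $\psi_j=0$ and contributes $\nu_j\abs{c_j}^2\ge0$, so it can be dropped. We obtain
\begin{equation}\label{keyineq}
2am+\sum_{\psi_j\ne0}\nu_j\psi_j^2\,\frac{2a\nu_j-\abs\rho^2}{\abs{\nu_j-\rho}^2}\le Z .
\end{equation}
Note also that $\abs\rho^2\le1.01a^2$.

\emph{Step 1: $a\le\Lambda$.} Suppose that $\nu>0$ and $T:=\abs\rho^2-2a\nu>0$. Then
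\[
\abs\rho^2\abs{\nu-\rho}^2=\abs\rho^2(T+\nu^2)=2a\nu T+T^2+\abs\rho^2\nu^2\ge2(a+\abs\rho)\nu T,
\]
and hence $\nu T/\abs{\nu-\rho}^2\le\abs\rho^2/(4a)\le a/3$. Thus the $j$th term of the sum in \eqref{keyineq} is at least $-a\psi_j^2/3$. Lemma \ref{lem_Z} now gives $2am-\frac23am\le2m\Lambda$, that is, $a\le\frac32\Lambda$. It follows that $\abs\rho^2\le2a\Lambda\le2a\nu_1$, so every term of the sum is in fact nonnegative. Therefore $a\le Z/(2m)\le\Lambda$.

\emph{Step 2: $\abs\rho^2>\nu_1(2a-\lambda)$.} If not, then $2a>\lambda$ and $\abs\rho^2\le\nu_j(2a-\lambda)$ for every $j$. Hence
\[
2a\nu_j-\abs\rho^2\ge\lambda\nu_j\quad\text{and}\quad\abs{\nu_j-\rho}^2\le\nu_j(\nu_j-\lambda).
\]
The sum in \eqref{keyineq} is then at least $\lambda\sum_j\nu_j\psi_j^2/(\nu_j-\lambda)$, which equals $Z-m\lambda$ because $Y(\lambda)=0$. So \eqref{keyineq} gives $2a\le\lambda$, a contradiction.

\emph{Step 3: conclusion.} Let $z=a/\nu_1$, so that $z\le1$ by Step 1. Step 2 and Lemma \ref{lem_gap} give
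\[
z(2-1.01z)<\lambda/\nu_1\le39/40 .
\]
Thus $(1-z)^2>\frac1{40}-\frac1{100}$, and so $z<0.88$. Using the first inequality once more, we find $\lambda>a(2-1.01z)>\frac{10}9a$.
\end{proof}

We can now define the pair $\rho_\pm$. If $\mu\le\mu_*$, let $\rho_-\le\rho_*\le\rho_+$ be the two roots of \eqref{disp} in $(0,\lambda)$, counted with multiplicity. If $\mu>\mu_*$, take an eigenvector with $[U,U]\le0$, which exists by Lemma \ref{lem_pont}. Its eigenvalue is not real, since otherwise Lemma \ref{lem_key} would make it a root of \eqref{disp} in $(0,\lambda)$. We let $\rho_\pm$ be this eigenvalue and its conjugate, which also solves \eqref{disp}. In both cases we set
\[
a_\pm=\re\rho_\pm,\qquad a=\tfrac12(\rho_-+\rho_+),\qquad Q(\tau)=(\tau-\rho_-)(\tau-\rho_+).
\]
Note that $Q>0$ on $[\lambda,\infty)$.

By \eqref{sign}, Lemma \ref{lem_key} applies with $\mu=\mu_*$ and $\rho=\rho_*$. Since $\rho_*$ does not depend on $\mu$, we always have
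\begin{equation}\label{rhostar}
\rho_*\le\min\{\tfrac9{10}\lambda,\Lambda\}.
\end{equation}
Combining this with Lemma \ref{lem_key} in the nonreal case, we get
\begin{equation}\label{nearreal}
\abs{\im\rho_\pm}\le a/10\quad\Longrightarrow\quad a_-\le\min\{\tfrac9{10}\lambda,\Lambda\}\ \text{ and }\ a_+<\lambda .
\end{equation}

\subsection{A uniform splitting of the dynamics}

Let $\beta$ be the spectral measure of $A$ associated with $b$. It is a finite measure on $[\lambda,\infty)$, and $F(\rho)=\int(\tau-\rho)^{-1}d\beta(\tau)$. Define
\[
dP(\tau)=\frac{\mu\,d\beta(\tau)}{Q(\tau)},\qquad\Pi(\rho)=\int\frac{dP(\tau)}{\tau-\rho}.
\]
Since $Q(\tau)-Q(\rho)=(\tau-\rho)(\tau+\rho-2a)$, we have
\[
\mu F(\rho)-\rho-Q(\rho)\Pi(\rho)=\int(\tau+\rho-2a)\,dP(\tau)-\rho .
\]
The right side is affine in $\rho$. By \eqref{disp} and \eqref{F}, the left side vanishes at $\rho_\pm$, to second order if these coincide. Both sides are therefore identically zero, which means that
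\begin{equation}\label{P}
\int dP=1,\qquad\int\tau\,dP=2a,\qquad\mu F(\rho)-\rho=Q(\rho)\Pi(\rho).
\end{equation}
In particular
\begin{equation}\label{alower}
a\ge\lambda/2\ge\Lambda/3 .
\end{equation}

Let $f=\mu Q(A)^{-1}b$ and $W=(f,0)$. By \eqref{P} we have $(f,b)=1$ and $(Af,b)=2a$. Consequently
\begin{equation}\label{W}
LW=(Af,-1),\qquad L^2W=(A^2f-\mu b,-2a),\qquad Q(L)W=0 .
\end{equation}
Thus $X_0=\operatorname{span}\{W,LW\}$ is a two-dimensional invariant subspace, on which $L$ has characteristic polynomial $Q$. Its indefinite orthogonal complement
\[
X_1=\{U\in X:[U,\tilde U]=0\text{ for all }\tilde U\in X_0\}
\]
is closed, has codimension two, and is invariant under $S(t)$.

\begin{thm}\label{thm_split}
We have $X=X_0\oplus X_1$, and the two projections have norm $\ls1$. Every eigenvalue of $L$ other than $\rho_\pm$ is real. The least of them, $\rho_1$, lies in $[\nu_1,\nu_2]$, and
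\begin{equation}\label{X1decay}
\norm{S(t)U}\ls e^{-\rho_1t}\norm U\quad\text{for }U\in X_1 .
\end{equation}
In particular, $L$ has exactly one pair of nonreal eigenvalues if $\mu>\mu_*$, and none otherwise.
\end{thm}
\begin{proof}
We first look for a uniformly negative vector in $X_0$. For $c\in\R$, the vector $(c-L)W=(-(A-c)f,1)$ belongs to $X_0$, and
\[
\norm{(A-c)f}^2=\mu J(c),\qquad\text{where }\ J(c)=\int\frac{(\tau-c)^2}{Q(\tau)}\,dP(\tau).
\]
Let $\omega=\abs{\im\rho_\pm}$. If $\omega\le a/10$, choose $c=\lambda$. By \eqref{nearreal}, for $\tau\ge\lambda$ we have $Q(\tau)\ge(\tau-a_-)(\tau-\lambda)$, and so
\[
\frac{(\tau-\lambda)^2}{Q(\tau)}\le1-\frac{\lambda-a_-}{\tau-a_-}\le1-\frac\lambda{10\tau}.
\]
Jensen's inequality and \eqref{P} give $J(\lambda)\le1-\lambda/(20a)\le\frac{19}{20}$. If $\omega>a/10$, choose $c=a$. Now $Q(\tau)=(\tau-a)^2+\omega^2\le(\tau+a+\omega)^2$, and Jensen's inequality gives
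\[
1-J(a)=\int\frac{\omega^2}{Q}\,dP\ge\frac{\omega^2}{(3a+\omega)^2}\ge\frac1{31^2}.
\]
In either case $X_0$ contains a vector $(v_0,1)$ with $\norm{v_0}^2\le\theta\mu$, where $\theta=1-31^{-2}$.

If $U=(v,\eta)\in X_1$, then $\mu\eta=(v,v_0)$, so $\mu\abs\eta^2\le\theta\norm v^2$. Hence
\begin{equation}\label{positive}
\frac{1-\theta}{1+\theta}\norm U^2\le[U,U]\le\norm U^2\quad\text{for }U\in X_1 .
\end{equation}
This shows that $X_0\cap X_1=\{0\}$, and so $X=X_0\oplus X_1$. If $U_1$ is the $X_1$ component of $U\in X$, then
\[
\norm{U_1}^2\ls[U_1,U_1]=[U,U_1]\le\norm U\norm{U_1},
\]
which bounds the projections.

By \eqref{positive}, $X_1$ is a Hilbert space under $[\cdot,\cdot]$. On it $S(t)$ is a self-adjoint semigroup whose generator has compact resolvent. Its eigenvalues are therefore real, and \eqref{X1decay} holds with $\rho_1$ the least of them.

It remains to locate $\rho_1$. An eigenvalue of $L$ in $(0,\nu_1)$ solves \eqref{disp}, so it equals $\rho_\pm$, and its one-dimensional eigenspace lies in $X_0$. Thus $\rho_1\ge\nu_1$. For the upper bound it suffices to find an eigenvalue of $L$ in $[\nu_1,\nu_2]$, since this interval does not contain $\rho_\pm$. If $\nu_1=\nu_2$ or $\psi_1\psi_2=0$, then some lid eigenfunction $v$ with eigenvalue $\nu_1$ or $\nu_2$ is orthogonal to $\psi$, and $(v,0)$ is an eigenvector of $L$. Otherwise $R$ runs from $+\infty$ to $-\infty$ on $(\nu_1,\nu_2)$, and \eqref{disp} has a root there.
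\end{proof}

Since $\rho_1\ge\nu_1\ge\Lambda$, the spectral gap of \eqref{mode}--\eqref{shear} is
\begin{equation}\label{gamma}
\gamma=\min\{a_-,\rho_1\}\ \text{ if }N=2,\qquad\gamma=\min\{a_-,\Lambda\}\ \text{ if }N\ge3 .
\end{equation}

\subsection{Decay of Fourier modes}

Define the real-valued function
\[
\Phi(t)=\frac{e^{-\rho_-t}-e^{-\rho_+t}}{\rho_+-\rho_-},
\]
with the convention that $\Phi(t)=te^{-\rho_*t}$ when $\mu=\mu_*$. We are ready to prove the main theorem.

\begin{thm}\label{thm_main}
For all $N\ge2$, $\ell>0$, $\xi\ne0$, $\mu>0$ and $t\ge0$ the following hold, with absolute constants.
\begin{enumerate}
\item $G_\xi(t)\asymp e^{-2\gamma t}+\gamma^2\Phi(t)^2$.
\item $e^{-2\gamma t}\le G_\xi(t)\ls(1+\gamma t)^2e^{-2\gamma t}$. If $\mu=\mu_*$, then $G_\xi(t)\asymp(1+\gamma t)^2e^{-2\gamma t}$.
\item If $\mu\ne\mu_*$, then $\displaystyle\sup_{t\ge0}e^{2\gamma t}G_\xi(t)\asymp1+\frac{\mu_*}{\abs{\mu-\mu_*}}$.
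\end{enumerate}
\end{thm}
\begin{proof}
A normal mode with $\re\rho=\gamma$ shows that $G_\xi(t)\ge e^{-2\gamma t}$.

For the upper bound, choose an orthonormal basis of $X_0$ in which $L$ is triangular. Then
\[
L\vert_{X_0}=\begin{pmatrix}\rho_-&z\\0&\rho_+\end{pmatrix},\qquad
S(t)\vert_{X_0}=\begin{pmatrix}e^{-\rho_-t}&-z\Phi(t)\\0&e^{-\rho_+t}\end{pmatrix}
\]
for some $z\in\C$. Since $S(t)$ is a contraction, the Hermitian part of the first matrix is nonnegative. Hence $\abs z\le2\sqrt{a_-a_+}\le2a$. Theorem \ref{thm_split} and \eqref{GS} now give
\begin{equation}\label{upper}
G_\xi(t)\ls e^{-2\gamma t}+a^2\Phi(t)^2 .
\end{equation}
Let $d=\abs{\rho_+-\rho_-}$. We distinguish two cases.

\emph{Case A: $d>a/20$.} Here $\gamma\abs{\Phi(t)}\le a\abs{\Phi(t)}\le40e^{-\gamma t}$. Both sides of item (1) are thus comparable to $e^{-2\gamma t}$.

\emph{Case B: $d\le a/20$.} Here \eqref{nearreal} applies. Together with \eqref{alower} and \eqref{gamma}, it gives
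\begin{equation}\label{caseB}
\gamma=a_-\asymp a\asymp\lambda\qquad\text{and}\qquad a_+\le a_-+d\le\tfrac{19}{20}\lambda .
\end{equation}
So \eqref{upper} is the upper bound in item (1). For the lower bound, note that $Q\ge(\lambda/20)^2$ on $[\lambda,\infty)$, and therefore
\[
\norm W^2=\mu\int\frac{dP}{Q}\le\frac{400\mu}{\lambda^2}.
\]
By \eqref{W}, the second component of $S(t)W$ solves $Q(-\partial_t)\eta=0$ with $\eta(0)=0$ and $\partial_t\eta(0)=1$. It is therefore equal to $\Phi(t)$. Thus
\[
G_\xi(t)\ge\frac{\mu\Phi(t)^2}{\norm W^2}\ge\frac{\gamma^2\Phi(t)^2}{400}.
\]

This proves item (1). Item (2) follows, because $\abs{\Phi(t)}\le te^{-\gamma t}$, with equality when $\mu=\mu_*$.

For item (3) we must compare $d$ with $\vartheta=\mu/\mu_*-1$. For $0<\rho<\lambda$, \eqref{F} and \eqref{P} give
\[
Q(\rho)\Pi(\rho)=\rho\left(\frac{\mu}{R(\rho)}-1\right)\ge\vartheta\rho\qquad\text{and}\qquad\frac1{2a}\le\Pi(\rho)\le\frac1{\lambda-\rho}.
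\]
The first inequality is an equality at $\rho=\rho_*$, and the lower bound on $\Pi$ is Jensen's inequality. The minimum of $Q$ over $\R$ is $Q(a)$, which equals $d^2/4$ if $\vartheta>0$ and $-d^2/4$ if $\vartheta<0$. Hence
\begin{equation}\label{Qa}
Q(a)\le\frac{\vartheta\rho_*}{\Pi(\rho_*)},\qquad\text{and}\qquad Q(a)\ge\frac{\vartheta a}{\Pi(a)}\ \text{ if }a<\lambda .
\end{equation}
If $\vartheta>0$, use the first inequality and $\rho_*\le\lambda\le2a$. If $\vartheta<0$, then $a<\lambda$ and we use the second. Either way,
\begin{equation}\label{dupper}
d^2\le16a^2\abs\vartheta .
\end{equation}
In Case A this forces $\abs\vartheta\gtrsim1$, so both sides of item (3) are comparable to $1$.

In Case B we use the remaining inequality of \eqref{Qa} for each sign of $\vartheta$, along with \eqref{mustar}, \eqref{rhostar} and \eqref{caseB}. This gives
\[
\frac{d^2}4\ge\abs\vartheta\min\{a(\lambda-a),\rho_*(\lambda-\rho_*)\}\ge\frac{\abs\vartheta\lambda^2}{40}.
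\]
Thus $d^2\asymp\abs\vartheta\gamma^2$. Finally, $\sup_te^{\gamma t}\abs{\Phi(t)}$ equals $1/d$ if $\rho_\pm$ are real and $2/d$ if they are not. Item (3) now follows from item (1).
\end{proof}

\subsection{The size of the decay rate}

The parameter that distinguishes the regimes is
\[
\ep=\frac\mu{Z\Lambda}\asymp\frac\mu{\mu_*}.
\]

\begin{thm}\label{thm_rate}
The following hold, with absolute constants.
\begin{enumerate}
\item We always have $\frac13\min\{\mu/Z,\Lambda\}\le\gamma\le300\min\{\mu/Z,\Lambda\}$.
\item If $\ep\le\frac1{12}$, then $\mu/Z\le\gamma\le(1+4\ep)\mu/Z$, and every solution satisfies
\begin{equation}\label{slow}
\abs{\E_\xi(t)^{1/2}-e^{-\gamma t}\sqrt{\mu/2}\,\vert\hat h(\xi,0)\vert}\ls\left(\sqrt\ep\,e^{-\gamma t}+e^{-\Lambda t/3}\right)\E_\xi(0)^{1/2}.
\end{equation}
\item There is an absolute constant $K$ such that if $\ep\ge K$, then $\re\rho_\pm>\Lambda$. In this case $\gamma=\Lambda$ for $N\ge3$, and $\Lambda\le\gamma\le\Lambda+6\pi^2/\ell^2$ for $N=2$.
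\end{enumerate}
\end{thm}
\begin{proof}
\emph{Item (2).} We have $\mu\le Z\lambda/8<R(\lambda/2)$, so $\rho_-<\lambda/2<\rho_+$. By \eqref{nearreal}, $\gamma=\rho_-$. From \eqref{Rbounds} we get $\mu/Z\le\gamma\le2\mu/Z\le3\ep\lambda$. A second use of \eqref{Rbounds} gives $\gamma\le(1-3\ep)^{-1}\mu/Z\le(1+4\ep)\mu/Z$.

The corresponding eigenvector is $U_-=(v_-,1)$ with $v_-=-\mu(A-\gamma)^{-1}b$, and
\[
\norm{v_-}^2\le\frac{\mu^2F(\gamma)}{\lambda-\gamma}=\frac{\mu\gamma}{\lambda-\gamma}\le4\ep\mu\le\frac\mu3 .
\]
As in \eqref{positive}, we have $[U,U]\ge\frac12\norm U^2$ on the invariant subspace $X'=\{U:[U,U_-]=0\}$. The eigenvalues of $L$ on $X'$ are at least $\rho_+\ge\Lambda/3$, so $\norm{S(t)\vert_{X'}}\le\sqrt2e^{-\Lambda t/3}$. Any $U=(v,\eta)$ can be written as $cU_-+U'$ with $U'\in X'$ and
\[
c=\frac{\mu\eta-(v,v_-)}{\mu-\norm{v_-}^2}.
\]
The bound on $v_-$ gives $\norm{cU_--(0,\eta)}\ls\sqrt\ep\norm U$, and hence $\norm{U'}\ls\norm U$. Therefore
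\[
\norm{S(t)U-e^{-\gamma t}(0,\eta)}\ls\left(\sqrt\ep\,e^{-\gamma t}+e^{-\Lambda t/3}\right)\norm U .
\]
Since $w$ decays at least as fast as $e^{-\Lambda t}$, this proves \eqref{slow}.

\emph{Item (1).} If $\mu\le\mu_*$, then $a_-\ge\mu/Z$ by \eqref{Rbounds}. If $\mu>\mu_*$, then $a_-\ge\Lambda/3$ by \eqref{alower}. This proves the lower bound. The upper bound follows from item (2) when $\ep\le\frac1{12}$, and from $\gamma\le\nu_2\le25\Lambda$ otherwise.

\emph{Item (3).} Let $\ep$ be large, so that $\rho=\rho_+$ is nonreal by \eqref{mustar}. Suppose, for a contradiction, that $a\le\Lambda$. On $[\lambda,\infty)$ we have $Q(\tau)\le\tau^2(1+\abs\rho^2/\lambda^2)$. Since $A^{-1}b=\psi/Z$, \eqref{P} and Lemma \ref{lem_Z} give
\[
1+\frac{\abs\rho^2}{\lambda^2}\ge\mu\norm{A^{-1}b}^2\ge\frac{\mu m}{Z^2}\ge\frac\ep2 .
\]
Thus $\delta=(\Lambda/\abs\rho)^{1/4}$ is as small as we wish if $K$ is large.

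Let $v=v_\rho$ and $\zeta=v''-k^2v$. The eigenvector has $[U,U]=0$, so $\D(v)=2a\norm v^2$ by \eqref{eig}. Lemma \ref{lem_korn} then gives $\norm\zeta_{L^2}\le2\Lambda^{1/2}k\norm v$. Moreover $\zeta''=q^2\zeta$ with $q^2=k^2-\rho$. Since $\abs{\re q^2}\le\Lambda=\delta^4\abs\rho$, we may choose $q$ with $\re q\asymp\abs\rho^{1/2}$, and then $\ell\re q\gtrsim\delta^{-2}$. By Lemma \ref{lem_layer},
\begin{equation}\label{L1}
\norm\zeta_{L^1}\ls\delta\Lambda^{1/4}k\norm v .
\end{equation}

The function $\chi=v-\phi\in H_0$ solves $\chi''-k^2\chi=\zeta$. Hence $k^2\norm\chi^2\le\norm\zeta_{L^1}\norm\chi_{L^\infty}$, while
\[
\norm\chi_{L^\infty}^2\le2\norm\chi_{L^2}\norm{\chi'}_{L^2}\le2\Lambda^{-1/2}k^2\norm\chi^2.
\]
These bounds and \eqref{L1} give $\norm\chi\ls\delta\norm v$. As $\norm v^2=m+\norm\chi^2$, we get $\norm v^2=(1+O(\delta^2))m$. Since $\phi'(\ell)=k^2m\asymp\Lambda^{1/2}$, \eqref{L1} becomes $\norm\zeta_{L^1}\ls\delta\phi'(\ell)$. Integrating $\zeta$ against $\phi(y)$ and $\phi(\ell-y)$, which take values in $[0,1]$, we find
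\[
\abs{\chi'(\ell)}+\abs{\chi'(0)}\ls\delta\phi'(\ell).
\]

At the bottom, $v'(0)=0$ gives $\abs{\chi'(0)}=\phi'(0)=\phi'(\ell)/\cosh k\ell$. So $\cosh k\ell\gtrsim1/\delta$, and for small $\delta$ this implies $\Lambda\le\frac54k^2$. At the top, \eqref{IB} gives
\[
2a\norm v^2=\D(v)\ge4\re v'(\ell)=4k^2m(1+O(\delta)).
\]
Hence $a\ge2k^2(1-O(\delta))>\Lambda$, a contradiction. The claims about $\gamma$ follow from \eqref{gamma}, Theorem \ref{thm_split} and Lemma \ref{lem_gap}.
\end{proof}

By \eqref{LZ} we have $Z\sim2k$ as $k\to\infty$ and $Z\sim3/(k^2\ell^3)$ as $k\to0$. For fixed $\ell$, item (2) therefore gives
\begin{equation}\label{asym}
\gamma\sim\frac{\mu(\xi)}{2k}\ \text{ if }k\to\infty\text{ and }\frac{\mu(\xi)}{k^3}\to0,\qquad
\gamma\sim\frac{\ell^3k^2\mu(\xi)}3\ \text{ if }k\to0\text{ and }k^2\mu(\xi)\to0 .
\end{equation}
These agree with the classical rates for short and long overdamped waves; compare \cite{Lamb,BN} and \cite[Theorems 3.4 and 3.5]{TZ}.

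\section{The periodic problem}\label{sec_per}

From now on, constants may depend on $N$, $\ell$, the symbol, and the other fixed parameters, unless they are called absolute. For $s\ge0$ define
\[
\E^s=\int_{\hat\Sigma}(1+\abs\xi^2)^s\E_\xi\,d\xi\qquad\text{and}\qquad G^s(t)=\sup\frac{\E(t)}{\E^s(0)},
\]
where the supremum is over solutions with $0<\E^s(0)<\infty$. The frequencies evolve independently, so by concentrating the data in frequency we see that
\begin{equation}\label{synth}
G^s(t)=\esssup_{\xi\in\hat\Sigma}\,(1+\abs\xi^2)^{-s}G_\xi(t).
\end{equation}
In this section $\Sigma=\T^{N-1}$.

\subsection{Exponential decay}

The best uniform rate for data of finite energy is the infimum of the spectral gaps.

\begin{thm}\label{thm_per_exp}
Let $\gamma_0=\inf_\xi\gamma(\xi)$. With an absolute constant $C$,
\begin{equation}\label{total}
e^{-2\gamma_0t}\le G^0(t)\le C(1+\gamma_0t)^2e^{-2\gamma_0t}.
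\end{equation}
Moreover, $\gamma_0>0$ if and only if $\inf_{\xi\ne0}\mu(\xi)/\abs\xi>0$. If this fails, then $G^0(t)=1$ for all $t$, although $\E(t)\to0$ for each solution.
\end{thm}
\begin{proof}
The function $(1+z)e^{-z}$ decreases on $[0,\infty)$, so \eqref{total} follows from \eqref{synth} and Theorem \ref{thm_main}. The criterion for $\gamma_0>0$ is item (1) of Theorem \ref{thm_rate}. The last assertions follow from $G_\xi\le1$, the lower bound in \eqref{total}, and dominated convergence.
\end{proof}

\subsection{Sharp constants below the critical order}

We next consider the three families of symbols for which upper bounds were obtained in \cite[Theorems 4.3 and 4.4]{TZ}. Only the behavior of $\mu$ at infinity matters.

\begin{thm}\label{thm_per_slow}
Let $s,\sigma,\alpha>0$. The following hold as $t\to\infty$.
\begin{enumerate}
\item If $\mu(\xi)\sim\sigma(2\pi\abs\xi)^{2r}$ as $\abs\xi\to\infty$, where $r<\frac12$, then
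\[
G^s(t)\sim(2\pi)^{2s}\left(\frac q{e\sigma t}\right)^q\quad\text{with }q=\frac{2s}{1-2r}.
\]
\item If $\mu(\xi)\sim2\pi\sigma\abs\xi(\log\abs\xi)^{-\alpha}$, then
\[
-\log G^s(t)\sim(1+\alpha)\left(\frac{2s}\alpha\right)^{\frac\alpha{1+\alpha}}(\sigma t)^{\frac1{1+\alpha}}.
\]
\item If $\mu(\xi)\sim2\pi\sigma\abs\xi(\log\log\abs\xi)^{-\alpha}$, then $-\log G^s(t)\sim\sigma t(\log t)^{-\alpha}$, whatever the value of $s$.
\end{enumerate}
\end{thm}
\begin{proof}
In the three cases let $\Gamma(n)$ be $\sigma(2\pi n)^{2r-1}$, $\sigma(\log n)^{-\alpha}$ and $\sigma(\log\log n)^{-\alpha}$, respectively. As $\abs\xi\to\infty$ we have $\ep\to0$ and, by \eqref{asym}, $2\gamma(\xi)\sim\Gamma(\abs\xi)$. Fix $\delta\in(0,1)$. By \eqref{slow} there are $n_0$, $C$ and $c>0$ such that
\[
e^{-(1+\delta)\Gamma(\abs\xi)t}\le G_\xi(t)\le(1+\delta)e^{-(1-\delta)\Gamma(\abs\xi)t}+Ce^{-ct}\quad\text{for }\abs\xi\ge n_0 .
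\]
The finitely many other modes decay exponentially. By \eqref{synth} it remains to maximize
\[
n^{-2s}e^{-\Gamma(n)t}\quad\text{over real }n\ge n_0,
\]
to replace $t$ by $(1\pm\delta)t$, and to let $\delta\to0$. The values of $n$ used below tend to infinity with $t$, and $\Gamma$ is decreasing. So for the lower bound we may round $n$ up to an integer and take $\xi=(n,0,\dots,0)$, at the cost of a factor $1+o(1)$.

In the first case, put $z=\Gamma(n)t$. The expression becomes $(2\pi)^{2s}(\sigma t)^{-q}z^qe^{-z}$, which is largest at $z=q$.

In the second case, put $z=\log n$. The minimum of $2sz+\sigma tz^{-\alpha}$ is attained at $z=(\alpha\sigma t/2s)^{1/(1+\alpha)}$ and has the stated value.

In the third case, again with $z=\log n$, we must minimize $2sz+\sigma t(\log z)^{-\alpha}$. Considering $z\le t$ and $z>t$ separately shows that this is at least $\min\{\sigma t(\log t)^{-\alpha},2st\}$. At $z=t(\log t)^{-\alpha-1}$ it equals $(1+o(1))\sigma t(\log t)^{-\alpha}$.
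\end{proof}

\section{The non-periodic problem}\label{sec_nonper}

In this section $\Sigma=\R^{N-1}$.

\subsection{Data of finite energy}

The criterion for exponential decay now involves the low frequencies too.

\begin{thm}\label{thm_nonper_exp}
Estimate \eqref{total} holds with $\gamma_0=\essinf_\xi\gamma(\xi)$, and $\gamma_0>0$ if and only if
\[
\essinf_{\xi\in\R^{N-1}}\frac{\abs\xi^2\mu(\xi)}{(1+\abs\xi)^3}>0 .
\]
If this fails, then $G^0(t)=1$ for all $t$, although $\E(t)\to0$ for each solution.
\end{thm}
\begin{proof}
The proof of Theorem \ref{thm_per_exp} applies unchanged, since $\Lambda\ge\pi^2/(4\ell^2)$.
\end{proof}

\subsection{Data in $L^1$}

The decay rate $t^{-(N-1)/2}$ for integrable data goes back to \cite{BN} and was extended to fractional operators in \cite[Theorem 5.2]{TZ}. We identify the leading term, with no upper bound on the growth of the symbol.

\begin{thm}\label{thm_nonper_L1}
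Suppose that $\mu(\xi)\to g>0$ as $\xi\to0$, and that $\mu(\xi)\ge\theta(1+\abs\xi)^{2r}$ for some $\theta>0$ and $r\le\frac12$. Let the data $(u_0,h_0)$ satisfy $h_0\in L^1(\Sigma)$ and $\E^s(0)<\infty$, where $s=\frac{N-1}2(\frac12-r)$. If $N\ge4$, assume also that $u_0\in L^2((0,\ell);L^1(\Sigma))$. Then
\[
\lim_{t\to\infty}t^{\frac{N-1}2}\E(t)=\frac g2\left(\frac3{8\pi g\ell^3}\right)^{\frac{N-1}2}\abs{\int_\Sigma h_0}^2 .
\]
\end{thm}
\begin{proof}
Let $n=N-1$. Choose $\delta>0$ so small that, for $0<\abs\xi<\delta$, the symbol is bounded, $\ep\le\min\{\frac1{12},C\abs\xi^2\}$, and $\gamma\ge c\abs\xi^2$.

For $\abs\xi\ge\delta$, Theorems \ref{thm_main} and \ref{thm_rate} give $G_\xi(t)\le C\exp(-c\abs\xi^{2r-1}t)$. Thus $t^{n/2}G_\xi(t)$ is bounded by $C\abs\xi^{2s}$ and tends to zero pointwise. By dominated convergence, these frequencies contribute $o(t^{-n/2})$ to $\E(t)$.

For $\abs\xi<\delta$ we use \eqref{slow} and the triangle inequality in $L^2(d\xi)$. Apart from an exponentially small term, the squared norm of the error is bounded by a constant times
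\[
\int_{\abs\xi<\delta}\abs\xi^2e^{-2c\abs\xi^2t}\E_\xi(0)\,d\xi .
\]
This is $o(t^{-1})$ by dominated convergence, which suffices when $n\le2$. When $n\ge3$, our hypotheses make $\E_\xi(0)$ bounded for $\abs\xi<\delta$, so the integral is $O(t^{-1-n/2})$.

In the main term we replace $\xi$ by $\xi/\sqrt t$. Since $\hat h_0$ is bounded and continuous, \eqref{asym} and dominated convergence give
\[
t^{n/2}\int_{\abs\xi<\delta}\frac{\mu(\xi)}2\vert\hat h_0(\xi)\vert^2e^{-2\gamma(\xi)t}d\xi\longrightarrow\frac g2\vert\hat h_0(0)\vert^2\int_{\R^n}e^{-8\pi^2g\ell^3\abs\xi^2/3}d\xi .
\]
Evaluating the Gaussian integral completes the proof.
\end{proof}

\appendix
\section{Some useful analytic facts}

The first fact is the elementary inequality used in Lemma \ref{lem_Z}.

\begin{lem}\label{lem_series}
For $\kappa>0$ we have $\kappa^4\sinh\kappa+\kappa^3\cosh\kappa\le\frac{12}5(\cosh^2\kappa\sinh\kappa-\kappa\cosh\kappa)$.
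\end{lem}
\begin{proof}
Since $4\cosh^2\kappa\sinh\kappa=\sinh3\kappa+\sinh\kappa$, the right side minus the left side equals $\sum c_j\kappa^j/j!$. The sum is over odd $j\ge3$, and
\[
c_j=\tfrac35(3^j+1)-\tfrac{12}5j-j(j-1)(j-2)^2 .
\]
Thus $c_3=3.6$, $c_5=-45.6$, $c_7=246$ and $c_9=8260.8$. For $j\ge9$ we have $c_j\ge\frac353^j-j^4>0$. With $z=\kappa^2$, the sum is therefore at least $\kappa^3(0.6-0.38z+0.048z^2+0.022z^3)$. The tangent line bounds $z^2\ge4z-4$ and $z^3\ge12z-16$ show that the expression in parentheses is at least $0.056+0.076z>0$.
\end{proof}

The second is a special case of Pontryagin's theorem \cite{Pontryagin} on nonpositive invariant subspaces. We include a short proof.

\begin{lem}\label{lem_pont}
The operator $L$ has an eigenvector $U$ with $[U,U]\le0$.
\end{lem}
\begin{proof}
For $\im\rho>0$ we have $\im F(\rho)=\im\rho\,\norm{(A-\rho)^{-1}b}^2$ and $\abs{F(\rho)}\le\norm b^2/\im\rho$. Hence, for $\delta>0$, the map $\rho\mapsto\mu F(\rho)+i\delta$ sends the compact convex set
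\[
\{\rho:\im\rho\ge\delta,\ \abs\rho\le\delta+\mu\norm b^2/\delta\}
\]
into itself. By Brouwer's theorem it has a fixed point $\rho^\delta$. Let $v^\delta=-\mu(A-\rho^\delta)^{-1}b$, so that $\rho^\delta=i\delta-(v^\delta,b)$. The imaginary part of the fixed point equation gives $\norm{v^\delta}^2<\mu$. Along a sequence $\delta\to0$ we therefore have $v^\delta\rightharpoonup v$ and $\rho^\delta\to\rho=-(v,b)$, with $\norm v^2\le\mu$. The graph of $A$ is weakly closed, so $(A-\rho)v=-\mu b$. Take $U=(v,1)$.
\end{proof}

The last fact expresses the concentration of boundary layers.

\begin{lem}\label{lem_layer}
If $\zeta''=q^2\zeta$ on $(0,\ell)$ and $\ell\re q\ge5$, then $\norm\zeta_{L^1}^2\le8\norm\zeta_{L^2}^2/\re q$.
\end{lem}
\begin{proof}
Write $\zeta=c_1e^{-qy}+c_2e^{-q(\ell-y)}$, $n=\re q$ and $T=\abs{c_1}^2+\abs{c_2}^2$. Then $\norm\zeta_{L^1}^2\le2T/n^2$, while
\[
\norm\zeta_{L^2}^2\ge T\left(\frac{1-e^{-2n\ell}}{2n}-\ell e^{-n\ell}\right)\ge\frac T{4n}.\qedhere
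\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{AJW} A. Arnold, S. Jin, and T. W\"ohrer. Sharp decay estimates in local sensitivity analysis for evolution equations with uncertainties: from ODEs to linear kinetic equations. \emph{J. Differential Equations}, 268:1156--1204, 2020.

\bibitem{AHKM} T. Ya. Azizov, V. Hardt, N. D. Kopachevsky, and R. Mennicken. On the problem of small motions and normal oscillations of a viscous fluid in a partially filled container. \emph{Math. Nachr.}, 248/249:3--39, 2003.

\bibitem{Beale81} J. T. Beale. The initial value problem for the Navier-Stokes equations with a free surface. \emph{Comm. Pure Appl. Math.}, 34:359--392, 1981.

\bibitem{Beale84} J. T. Beale. Large-time regularity of viscous surface waves. \emph{Arch. Rational Mech. Anal.}, 84:307--352, 1984.

\bibitem{BN} J. T. Beale and T. Nishida. Large-time behavior of viscous surface waves. In \emph{Recent topics in nonlinear PDE, II}, North-Holland Math. Stud. 128, pages 1--14, 1985.

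\bibitem{GB} A. Ghahraman and G. Bene. Bifurcation analysis and propagation conditions of free-surface waves in incompressible viscous fluids in finite depth. arXiv:2303.12158, 2023.

\bibitem{GT1} Y. Guo and I. Tice. Almost exponential decay of periodic viscous surface waves without surface tension. \emph{Arch. Ration. Mech. Anal.}, 207:459--531, 2013.

\bibitem{GT2} Y. Guo and I. Tice. Decay of viscous surface waves without surface tension in horizontally infinite domains. \emph{Anal. PDE}, 6:1429--1533, 2013.

\bibitem{Hataya} Y. Hataya. A remark on Beale-Nishida's paper. \emph{Bull. Inst. Math. Acad. Sin. (N.S.)}, 6:293--303, 2011.

\bibitem{Hunt} J. N. Hunt. The viscous damping of gravity waves in shallow water. \emph{La Houille Blanche}, (6):685--691, 1964.

\bibitem{Krein} S. G. Krein. Oscillations of a viscous liquid in a vessel. \emph{Dokl. Akad. Nauk SSSR}, 159:262--265, 1964.

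\bibitem{Lamb} H. Lamb. \emph{Hydrodynamics}. Cambridge University Press, sixth edition, 1932.

\bibitem{MK} C. Martel and E. Knobloch. Damping of nearly inviscid water waves. \emph{Phys. Rev. E}, 56:5544--5548, 1997.

\bibitem{NTY} T. Nishida, Y. Teramoto, and H. Yoshihara. Global in time behavior of viscous surface waves: horizontally periodic motion. \emph{J. Math. Kyoto Univ.}, 44:271--323, 2004.

\bibitem{Pontryagin} L. S. Pontryagin. Hermitian operators in spaces with indefinite metric. \emph{Izv. Akad. Nauk SSSR Ser. Mat.}, 8:243--280, 1944.

\bibitem{RT} A. Remond-Tiedrez and I. Tice. The viscous surface wave problem with generalized surface energies. arXiv:1806.07660, 2018.

\bibitem{TZ} I. Tice and S. Zbarsky. Decay of solutions to the linearized free surface Navier-Stokes equations with fractional boundary operators. arXiv:1806.04056, 2018.

\end{thebibliography}

\end{document}
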